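# Breathing mode of the harmonically trapped Bose-Hubbard chain in the limit of many particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-energy spectrum of the Bose-Hubbard chain in a harmonic trap of fixed strength when the particle number $N$ is large. For every fixed repulsion $U>0$, and uniformly in the range $1/N\ll U\le U_0$, we prove that the excitation energies converge to those of free phonons with frequencies $\omega_0\sqrt{l(l+1)/2}$. In particular, the breathing frequency tends to the Gross-Pitaevskii value $\sqrt3\,\omega_0$, however strong the trap. The proof starts from the many-body Hamiltonian and does not require its anharmonic terms to be small in total. We also show that $\sqrt3\,\omega_0$ is not the limit of the minimum over $U$, as few-particle data had suggested. A commensurability effect at the edge of the cloud keeps the minimum strictly lower.

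## I. INTRODUCTION

Collective oscillations are among the most precise probes of trapped atomic gases. In one dimension, the breathing frequency distinguishes ideal, mean-field and fermionized bosons [1], and collective frequencies have also been measured in optical lattices [2]. The theory of these modes is largely hydrodynamic. Here we derive the hydrodynamic frequencies from a microscopic lattice model.

We consider $N$ bosons on $L>N$ sites, with

$$
H=-\sum_i\big(\hat b_i^\dagger \hat b_{i+1}+\text{h.c.}\big)+\frac U2\sum_i\hat n_i(\hat n_i-1)+\frac k2\sum_i i^2\,\hat n_i .\tag{1}
$$

The coordinate $i$ is measured from the midpoint of the chain, and $J=\hbar=1$. The trap frequency is $\omega_0=\sqrt{2k}$. We write $E_0\le E_1\le\dots$ for the eigenvalues.

Tschischik, Moessner and Haque [3] identified the breathing frequency of this model with $\Omega=E_2-E_0$ and computed it for $N\le7$. Their data suggested that, for growing $N$ at fixed $k$, the curve $\Omega(U)$ develops a broad valley whose minimum tends to $\sqrt3\,\omega_0$. Analogous curves for continuum bosons have been obtained by multiconfigurational methods [4] and by Monte Carlo and sum-rule methods [5,6].

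The value $\sqrt3\,\omega_0$ comes from Gross-Pitaevskii hydrodynamics [7], which was adapted to lattices in Refs. [8,9]. The corresponding linearized continuum equation is analyzed in Ref. [10]. Rigorous many-body derivations of Bogoliubov spectra [11–14] use scalings in which the non-quadratic terms ultimately drop out of the low energies. At fixed $U$, the quartic phase term of (1) contributes an energy of order $U$ on each of about $N^{1/3}$ bonds, far more than $\omega_0$. To our knowledge, the limiting spectrum has not been derived in this situation.

Our main result is the following.

**Theorem 1.** *Fix $k>0$ and $U_0<\infty$. Along any sequence with $0<U\le U_0$ and $UN\to\infty$, each excitation energy $E_j-E_0$ converges to the $j$th level, counted with multiplicity, of*

$$
H_\infty=\omega_0\sum_{l\ge1}\sqrt{\frac{l(l+1)}2}\;A_l^\dagger A_l ,\tag{2}
$$

*where the $A_l$ are independent bosonic modes. In particular,*

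$$
E_1-E_0\to\omega_0,\qquad \Omega\to\sqrt3\,\omega_0,\qquad E_3-E_0\to2\omega_0,\qquad E_4-E_0\to\sqrt6\,\omega_0 .
$$

The valley therefore eventually contains every fixed $U>0$. Since the chain length is arbitrary, the theorem also covers $L=\infty$. The extrapolation of the minimum, however, needs a correction.

**Theorem 2.** *On the infinite chain, for every $k>0$ and $U_0>0$,*

$$
\limsup_{N\to\infty}\ \inf_{0<U\le U_0}\Omega<\sqrt3\,\omega_0 .
$$

The proof of Theorem 1 has two stages. We first bound the energy with an error that diverges, but more slowly than the gap of the cloud's edge. This freezes the edge and the fast phonons. We then control the slow phonons through their equations of motion, in which the large anharmonic energy shift cancels. We use the familiar number-phase variables [15], Stein's Gaussian integration by parts [16], and IMS localization [17].

Section II describes the bulk and the edge separately, and Section III contains the energy bound. Theorem 1 is proved in Section IV and Theorem 2 in Section V. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $k$ and $U_0$, and $UN$ is always large. For an operator $X$ we write $|X|^2=X^\dagger X$.

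## II. SPECTRUM OF THE BULK AND OF THE EDGE

### A. Density profile

Let $\phi_i>0$ minimize the discrete Gross-Pitaevskii energy with $\sum_i\phi_i^2=N$, and set $\phi_i=0$ outside the chain. The energy is strictly convex in $\rho_i=\phi_i^2$, so the minimizer is unique and even. It satisfies

$$
u_i=t_i+D_i,\qquad u_i=U\rho_i,\quad t_i=\mu-\tfrac k2i^2,\quad D_i=\frac{\phi_{i-1}+\phi_{i+1}}{\phi_i}.\tag{3}
$$

For a bond $b=(i,i')$ with $i'=i+1$, put $w_b=\phi_i\phi_{i'}$ and $W_b=Uw_b$. With $c_i=\hat b_i/\phi_i$ and $x_i=\hat n_i-\rho_i$, Eq. (3) gives the exact identity

$$
H=\text{const}+\sum_bT_b+\frac U2\sum_ix_i^2,\qquad T_b=w_b|c_i-c_{i'}|^2.\tag{4}
$$

We drop the constant.

Wherever $D_i\ge3$ on all remaining sites, induction from the end of the chain gives $\phi_i\le\phi_{i-1}/(D_i-1)$. Evaluating (3) at the maximum of $\phi$ gives $u_i\le\mu+2$. Hence $UN\to\infty$ forces $\mu\to\infty$, and we write $\mu=kR^2/2$.

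With $t^+=\max(t,0)$, we have $t_i^+\le u_i\le t_i^++R$. The lower bound is immediate. For the upper bound, note that neighboring values of $t_i^++R$ have bounded ratios. If $u_i/(t_i^++R)$ had a maximum above one, then $D_i=O(1)$ at that site, whereas (3) would give $D_i>R$. It follows that $UN=\frac{2k}3R^3+O(R^2)$.

The *bulk* $I$ consists of the $M=2R+O(1)$ sites with $t_i\ge R^{2/5}$. On either side, $r$ denotes the last bulk site and $m$ the next site. The sites beyond $m$ form the *tail*.

Let $d_i$ count the bulk sites from $i$ to the nearer end, so that $d_r=1$. Let $d_b$ count the bulk sites on the shorter side of a bulk bond. The bounds above give

$$
\begin{aligned}
&u_i=t_i+O(1)\asymp Rd_i\quad(d_i\ge2),&&R^{2/5}\le u_r\lesssim R,\\
&W_b\asymp Rd_b\quad(d_b\ge2),&&W_b\asymp\sqrt{Ru_r}\gtrsim R^{7/10}\quad(d_b=1).
\end{aligned}\tag{5}
$$

From now on, sums over $i$ and $b$ run over the bulk unless stated otherwise. Put $W_i=\sum_{b\ni i}W_b$ and $\epsilon_i=W_i/u_i^2$. Then (5) implies

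$$
\begin{gathered}
\sum_bW_b^{-1}\lesssim R^{-7/10},\qquad \sum_bW_b^{-1/2}+\sum_i\frac{\sqrt{W_i}}{u_i}\lesssim1,\qquad\sum_iu_i^{-1}\lesssim R^{-2/5},\\
\sum_i\epsilon_i\lesssim R^{-1/10},\qquad\sum_i\epsilon_i\sqrt{W_i}\lesssim R^{1/4}.
\end{gathered}\tag{6}
$$

In the tail, $D_i\ge-t_i\gtrsim R$, so $\sum_{\rm tail}u_i\lesssim u_m/R^2$. At the site $m$, we have $u_m\le R^{2/5}+\sqrt{u_r/u_m}+1$, whence $u_m\lesssim R^{2/5}$.

Because $t_r-t_m=kR+O(1)$, either $D_m\ge-t_m\gtrsim R$, or $u_r\gtrsim R$ and $D_m\ge\sqrt{u_r/u_m}$. In both cases, the edge bond $e=(r,m)$ satisfies

$$
D_m\gtrsim R^{3/10},\quad W_e\le D_mu_m\lesssim R^{7/10},\quad\frac{W_e}{u_r^2}\lesssim R^{-2/5},\quad W_e\sum_bW_b^{-1}\lesssim R^{-3/10}\ln R.\tag{7}
$$

### B. Phonons

Define a matrix $\mathsf N>0$ on bulk vectors with zero sum by

$$
f\cdot\mathsf N^2f=2\sum_bW_b(\nabla f)_b^2,\qquad(\nabla f)_b=f(i')-f(i).
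$$

Let $\nu_1\le\nu_2\le\dots$ be its eigenvalues and $e_l$ its real orthonormal eigenvectors. Let $g_b$ be the indicator of the bulk sites to the right of $b$, and put $q_{lb}=e_l\cdot g_b$. Summation by parts gives

$$
f\cdot\mathsf N^{-2}f=\sum_b\frac{(f\cdot g_b)^2}{2W_b},\qquad2W_b(\nabla e_l)_b=\nu_l^2q_{lb},\qquad|q_{lb}|\le\sqrt{d_b}.\tag{8}
$$

**Lemma 1.** *For fixed $l$, $\nu_l\to\omega_0\sqrt{l(l+1)/2}$. Moreover $\sum_l\nu_l^{-1}\lesssim\ln R$. If $\nu_l\le R^{0.29}$, then $\|e_l\|_\infty\lesssim R^{-0.21}$.*

*Proof.* Consider the weights $\bar W_b=\frac k2d_b(M-d_b)$. The corresponding matrix $\bar{\mathsf N}^2$ preserves the degree of polynomials in $i$. Its eigenvalues are $kl(l+1)$, and its eigenvectors are the discrete Chebyshev polynomials. For $d_b\ge2$, Eq. (5) gives

$$
W_b=\bar W_b+\tfrac k2\big(R^2-\tfrac14M^2\big)+O(R/d_b).\tag{9}
$$

The zero-sum part of $g_b$ has squared norm $2\bar W_b/(kM)$. Thus (8) gives

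$$
\|\mathsf N^{-2}-\bar{\mathsf N}^{-2}\|\le\frac1{kM}\sum_b\Big|\frac{\bar W_b}{W_b}-1\Big|\lesssim R^{-7/10},
$$

which proves the first claim. Except on the two outermost bonds, $W_b\gtrsim\bar W_b$. Hence $\nu_{l+2}\gtrsim l$, which proves the second.

Finally, insert $|q_{lb}|\le d_b\|e_l\|_\infty$ into (8). This gives $|\nabla e_l|\lesssim\nu_l^2\|e_l\|_\infty/R$ on the inner bonds and $|\nabla e_l|=o(\|e_l\|_\infty)$ on the outermost ones. So $|e_l|$ exceeds half its maximum on $\gtrsim R/\nu_l^2$ sites. Normalization gives $\|e_l\|_\infty\lesssim\nu_l/\sqrt R$. ∎

### C. The edge

Put $a_i=\hat b_i-\phi_i$ on the outer sites of one side. If $c_r$ is replaced by $1$, the outer terms of (4) become

$$
h=\sum_{\rm outer}\Big(D_ia_i^\dagger a_i+\frac U2x_i^2\Big)-\sum_{\rm outer}\big(a_i^\dagger a_{i+1}+\text{h.c.}\big).\tag{10}
$$

**Lemma 2.** *There are a number $0\le\eta\lesssim R^{7/20}$, a unit vector $\zeta$ and a constant $c>0$ such that*

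$$
h\ge\eta+cR^{3/10}\big(1-|\zeta\rangle\langle\zeta|\big),\qquad\langle\zeta,h\zeta\rangle\le\eta+O(R^{1/20}),\qquad U\Big\|\sum_{\rm outer}x_i\,\zeta\Big\|^2\lesssim R^{7/20}.
$$

*Proof.* Drop the index $m$, and put $D=D_m-1$ and $h'=Da^\dagger a+\frac U2x^2$. Then $h\ge h'+\sum_{\rm tail}(D_i-2)a_i^\dagger a_i$. Let $\eta$ be the ground energy of $h'$. Let $\zeta$ be its ground state times the coherent state of the tail. All claims follow once we show that $\eta\lesssim R^{7/20}$ and that $h'$ has a gap $\gtrsim R^{3/10}$.

If $u\le D$, the coherent state gives $\eta\le u/2\le\sqrt{Du}/2$. The second eigenvalue is at least $D$, so both statements hold.

If $u>D$, write $x=\xi+a^\dagger a$ with $\xi=\phi(a+a^\dagger)$. The oscillator $h''=Da^\dagger a+\frac U2\xi^2$ has frequency $\varpi=\sqrt{D(D+2u)}$, with $D\le\varpi\lesssim R^{7/20}$. Unit vectors $\psi$ in the span of its two lowest states satisfy

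$$
U\|x\psi\|^2\lesssim R^{7/20},\qquad\|a^\dagger a\,\psi\|\lesssim R^{1/20}.\tag{11}
$$

These bounds imply $|\langle h'-h''\rangle_\psi|\lesssim R^{9/40}$. So the two lowest eigenvalues of $h'$ are $O(R^{7/20})$.

The corresponding eigenvectors of $h'$ obey (11) as well. The first bound is immediate. For the second, pair the eigenvalue equation with $x^2\psi$ and use $\mathrm{Re}\langle x^2\psi,a^\dagger a\psi\rangle\ge-\phi\|\hat b\psi\|$. This gives $U^2\|x^2\psi\|^2\lesssim R^{7/10}$, and the eigenvalue equation then bounds $a^\dagger a\psi$.

By the min-max principle, the two lowest levels of $h'$ and $h''$ agree up to $O(R^{9/40})\ll D$. ∎

## III. LOW-ENERGY STATES

### A. Number-phase representation

We let the bulk occupations range over all integers, with total particle number $N$, and Fourier transform them to phases $\theta_i$. In (4) we set

$$
c_i=e^{-i\theta_i}s_i,\qquad s_i=S(z_i),\qquad z_i=x_i/\rho_i\qquad(i\in I),
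$$

and call the result $H_S$. For $S(z)=\sqrt{(1+z)^+}$, the restriction of $H_S$ to nonnegative occupations is $H$.

We also use a regularized operator $\tilde H$. For it, $S$ is smooth, constant for large $|z|$, and equal to $\sqrt{1+z}$ for $|z|\le\frac12$. In both cases $y_i=s_i-1$ satisfies $|y_i|\lesssim|z_i|$ and $|y_i-z_i/2|\lesssim z_i^2$. The term $\frac U2\sum x_i^2$ dominates the hopping at large occupations. The spectra are therefore discrete, and the eigenvectors decay faster than any power of the occupations.

Next we unwrap the bond phases $\theta_b=\theta_{i'}-\theta_i$. Choose a smooth even function $\chi$ with $\sum_n\chi(\theta+2\pi n)^2=1$, equal to $1$ for $|\theta|\le2$ and to $0$ for $|\theta|\ge2\pi-2$. Regard a state $\Psi$ as a function of the phases with values in the outer Fock space, and define

$$
\Phi=\mathcal J\Psi=\prod_b\chi(\theta_b)\,e^{-i\rho\cdot\theta}\,\Psi(\theta)\qquad\text{on the hyperplane }\sum_i\theta_i=0.
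$$

With the measure $\prod_bd\theta_b/2\pi$, the map $\mathcal J$ is an isometry. Its range contains every function supported in $\{|\theta_b|\le2\text{ for all }b\}$.

Let $p=-i\nabla$ along the hyperplane, and let $\bar x=M^{-1}\sum_ix_i$. Since $\sum_n(\chi\chi')(\theta+2\pi n)=0$, we have

$$
\mathcal J^\dagger p_i\mathcal J=x_i-\bar x,\qquad\|p_i\Phi\|^2=\|(x_i-\bar x)\Psi\|^2+\sum_{b\ni i}\langle\kappa(\theta_b)\rangle.\tag{12}
$$

Here $\kappa(\theta)=\sum_n\chi'(\theta+2\pi n)^2$, which vanishes for $|\theta|\le2$.

The harmonic Hamiltonian on the hyperplane is

$$
\frac U2\sum_ip_i^2+\sum_bw_b\theta_b^2=\frac12\sum_l\nu_l+\mathcal G,\qquad\mathcal G=\sum_l\nu_lA_l^\dagger A_l,\qquad A_l=\frac{\nu_l\,e_l\cdot\theta+iU\,e_l\cdot p}{\sqrt{2U\nu_l}}.
$$

A superscript minus denotes the annihilation part of a linear variable. For a zero-sum vector $f$, the Cauchy-Schwarz inequality gives

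$$
\|f\cdot\theta\,\Phi\|^2\lesssim U|f|\,(f\cdot\mathsf N^{-2}f)^{1/2}\|\Phi\|^2+U(f\cdot\mathsf N^{-2}f)\langle\mathcal G\rangle.\tag{13}
$$

The vacuum variance of $\theta_b$ is $\sigma_b^2\le U/(2\sqrt{W_b})$, and that of $p_i$ is $\mathsf N_{ii}/2U\lesssim\sqrt{W_i}/U$. Define

$$
\alpha_b=w_b\|\theta_b^-\Phi\|^2,\qquad\beta_i=U\|p_i^-\Phi\|^2+U\|\bar x\Psi\|^2 .
$$

Then $\sum_b\alpha_b=\frac14\langle\mathcal G\rangle$ and $\sum_i\beta_i=\frac12\langle\mathcal G\rangle+UM\|\bar x\Psi\|^2$. For $\|\Psi\|\le1$,

$$
w_b\|\theta_b\Phi\|^2\lesssim\sqrt{W_b}+\alpha_b,\qquad U\|x_i\Psi\|^2\lesssim\sqrt{W_i}+\beta_i.\tag{14}
$$

For real functions $s(\theta_b)$ and $g(\theta)$, the canonical commutation relations give two identities:

$$
s\,\theta_b^-+(\theta_b^-)^\dagger s=\theta_bs-\sigma_b^2s',\qquad\{g,p_i\}=2g\,p_i^-+2(p_i^-)^\dagger g.\tag{15}
$$

The first is the operator form of Stein's identity.

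### B. Anharmonicity of a single bond

Put $v(\theta)=\theta^2-2(1-\cos\theta)$. On the support of $\chi$ we have $0\le v\le\frac67\theta^2$.

**Lemma 3.** *Let $\Phi,\Phi'$ be unit vectors in the range of $\mathcal J$. Drop the index $b$, and put $\gamma=\|\theta^-\Phi\|^2$ and $\gamma'=\|\theta^-\Phi'\|^2$. Then:*

(a) $\langle\theta^{2n}\rangle\lesssim\sigma^{2n}+\gamma$ *for* $n=2,3$.

(b) $\langle v+U\kappa/w\rangle\le\frac14\sigma^4+\frac{19}5\gamma+O(\sigma^6)$.

(c) *For a fixed smooth odd function $g=O(\theta^3)$, $\;|\langle\Phi',g\Phi\rangle|\lesssim\sigma^4+\gamma+\gamma'$.*

*Proof.* For any $\tau>0$, Eq. (15) implies

$$
\big\langle\theta s-\sigma^2s'-s^2/4\tau\big\rangle\le4\tau\gamma.\tag{16}
$$

For (a), take $\tau=1$ and let $s$ be a small multiple of $\theta^{2n-1}$. Then apply Young's inequality to the term $\sigma^2s'$.

For (b), take $\tau=\frac{19}{20}$. Choose $c>0$ so small that $\tilde v=v+c\theta^6\le\frac9{10}\theta^2$ on the support. The smooth function

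$$
s_0=2\tau\theta\Big[1-\sqrt{1-\tilde v/\tau\theta^2}\Big]=\tfrac1{12}\theta^3+O(\theta^5)
$$

solves $\theta s_0-s_0^2/4\tau=\tilde v$. For $s=s_0+\frac14\sigma^2\theta$, the function in (16) equals

$$
\tilde v-\tfrac14\sigma^4+O(\sigma^2\theta^4+\sigma^4\theta^2)\ \ge\ v+\tfrac c2\theta^6-\tfrac14\sigma^4-O(\sigma^6).
$$

The term $\frac c2\theta^6$ dominates $U\kappa/w=U^2\kappa/W$.

For (c), use (15) with $s=g/\theta$, and bound $\|s\Phi\|$ and $\|s\Phi'\|$ by (a). The remaining term is $\sigma^2\langle\Phi',s'\Phi\rangle$. Applying (15) once more, to $s'/\theta$, bounds it by $O\big(\sigma^2(\sqrt\gamma+\sqrt{\gamma'}+\sigma^2)\big)$. ∎

### C. Energy bound

Set $\Gamma=R^{0.28}$. Let $h_\pm$ be the operators (10) of the two sides, acting on $\Phi$. For a unit vector $\Psi$, define

$$
\mathcal R=\langle\mathcal G\rangle+\frac U2M\|\bar x\Psi\|^2+\sum_\pm\langle h_\pm-\eta\rangle .
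$$

**Proposition 1.** *There is a number $E_*$ such that, for both choices of $S$,*

$$
\mathcal R\lesssim\langle H_S\rangle-E_*+O(\Gamma).
$$

*Moreover, the ground energy of $\tilde H$ is at most $E_*+O(\Gamma)$.*

*Proof.* We treat the bulk bonds and the edge bonds in turn, and then combine the estimates.

*Bulk bonds.* Write $T_b=w_b|Y_b|^2$, where

$$
Y_b=s_i-e^{-i\theta_b}s_{i'}=(1-e^{-i\theta_b})+y_i-e^{-i\theta_b}y_{i'}.
$$

Expand the square and replace $y$ by $z/2$ in the cross term. Since $w_b/\rho_n^2\le U\epsilon_n$ for $n\in b$, we obtain

$$
\langle T_b\rangle=2w_b\langle1-\cos\theta_b\rangle+\sum_{n\in b}\Big[\frac{w_b}{2\rho_n}\big\langle\{1-\cos\theta_b,x_n\}-\cos\theta_b\big\rangle+O\big(\epsilon_n(1+U\|x_n\Psi\|^2)\big)\Big].
$$

Replacing the last cosine by $1$ costs $O\big((\sqrt{W_b}+\alpha_b)/u_n\big)$. By (12), (14) and (15), the anticommutator term is

$$
\lesssim\big[\epsilon_n(\sqrt{W_b}+\alpha_b)\beta_n\big]^{1/2}\le R^{-1/40}\beta_n+R^{1/40}\epsilon_n(\sqrt{W_b}+\alpha_b).
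$$

By (6), the sum of all these errors is $O(\Gamma)+o(1)\mathcal R$.

*Edge bonds.* The quantity $\langle T_e\rangle^{1/2}$ differs from $\sqrt{w_e}\,\|(1-c_m)\Phi\|$ by at most

$$
B=\sqrt{w_e}\,\big(\|\theta_r\Phi\|+\|y_r\Psi\|\big).
$$

Equations (7), (8), (13) and (14) give $B^2\lesssim(R^{1/5}+R^{-3/10}\mathcal R)\ln R$. The outer energy therefore differs from $\langle h\rangle$ by at most $\delta\langle h\rangle+2B^2/\delta$ for any $0<\delta<1$. With $\delta=R^{-3/40}$, this is again $O(\Gamma)+o(1)\mathcal R$.

*Combined estimate.* Use $\sum_ix_i^2=\sum_i(x_i-\bar x)^2+M\bar x^2$ and (12), and define

$$
E_*=\frac12\sum_l\nu_l+2\eta-\sum_bw_b\Big(\frac{\sigma_b^4}4+\frac1{2\rho_i}+\frac1{2\rho_{i'}}\Big).
$$

We arrive at

$$
\langle H_S\rangle-E_*=(1+o(1))\mathcal R-\sum_bw_b\Big\langle v(\theta_b)+\frac{U\kappa(\theta_b)}{w_b}-\frac{\sigma_b^4}4\Big\rangle+O(\Gamma).\tag{17}
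$$

By (6), $\sum_bw_b\sigma_b^6\lesssim1$. Lemma 3(b) then bounds the sum in (17) above by $\frac{19}{20}\langle\mathcal G\rangle+O(1)$. This proves the first claim.

For the second claim, fix a smooth function $\chi_0$ with values in $[0,1]$, equal to $1$ for $|\theta|\le1$ and to $0$ for $|\theta|\ge2$. Take $\Phi$ proportional to $\prod_b\chi_0(\theta_b)$ times the phonon vacuum times $\zeta\otimes\zeta$.

The cutoff changes the expectations in (17) by $o(1)$, because $\sigma_b^2\lesssim UR^{-7/20}$. In the vacuum, $\langle v\rangle=\frac14\sigma_b^4+O(\sigma_b^6)$. Since $M\bar x=-\sum_{\rm outer}x_i$, Lemma 2 gives $\mathcal R\lesssim R^{1/20}$. Equation (17) completes the proof. ∎

## IV. BREATHING MODE FREQUENCY

In Sections IV A and IV B, the symbols $E_j$ refer to $\tilde H$. We use the norm

$$
\|\Psi\|_*^2=\|\Psi\|^2+\Gamma^{-1}\langle\Psi,(\tilde H-E_0)\Psi\rangle .
$$

Let $\mathbf 1_b$ be the indicator of $|\theta_b|\ge1$, and put $\pi_b=w_b\|\mathbf 1_b\Phi\|^2$. Note that $\Gamma\ll\sqrt{W_b}$. For $\|\Psi\|_*\le1$, Proposition 1, Eq. (14) and Lemma 3(a) give

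$$
\begin{gathered}
\sum_b(\alpha_b+\pi_b)+\sum_i\beta_i\lesssim\Gamma,\qquad\|\theta_b\Phi\|+\|Y_b\Psi\|\lesssim\sqrt U\,W_b^{-1/4},\\
\|z_i\Psi\|\lesssim\sqrt{U\epsilon_i}\,W_i^{-1/4},\qquad U\|x_m\Psi\|^2+\langle T_e\rangle+\langle T_{(m,m+1)}\rangle\lesssim R^{7/20}.
\end{gathered}\tag{18}
$$

### A. Equations of motion

Fix a smooth, odd, $2\pi$-periodic function $\vartheta$ with $\vartheta(\theta)=\theta$ for $|\theta|\le2$. On the original space, define

$$
Q_l=\sum_bq_{lb}\vartheta(\theta_b),\qquad P_l=\sum_ie_l(i)x_i+\sum_\pm e_l(r_\pm)x_{m_\pm},\qquad\hat A_l=\frac{\nu_lQ_l+iUP_l}{\sqrt{2U\nu_l}}.
$$

The sites $r$ and $m$ carry equal weights in $P_l$, so $P_l$ commutes with $T_e$.

**Proposition 2.** *If $\nu_l\le R^{0.29}$, then*

$$
\big|\langle\Psi',([\tilde H,\hat A_l]+\nu_l\hat A_l)\Psi\rangle\big|\lesssim\sqrt{\nu_l}\,R^{-1/30}\,\|\Psi'\|_*\|\Psi\|_*.
$$

*Proof.* Drop the index $l$, and let both starred norms be at most one. All bounds below are on matrix elements. The symbols $\alpha,\beta,\pi$ now denote the sums of their values in $\Psi$ and $\Psi'$. It suffices to show

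$$
\sqrt U\,\Big|i[\tilde H,P]+\frac{\nu^2}UQ\Big|\lesssim\nu R^{-1/30},\qquad\frac1{\sqrt U}\big|i[\tilde H,Q]-UP\big|\lesssim R^{-1/30}.\tag{19}
$$

*First equation, bulk bonds.* These bonds contribute

$$
-2\sum_bw_b(\nabla e)_b\,\mathrm{Im}\big(s_{i'}e^{i\theta_b}s_i\big)
$$

to $i[\tilde H,P]$. By (8), this is $-\nu^2Q/U$ when the imaginary part is replaced by $\vartheta(\theta_b)$.

Since $s_i$ and $s_{i'}$ commute, $\mathrm{Im}(s_{i'}e^{i\theta_b}s_i)=\mathrm{Im}\big(s_{i'}(e^{i\theta_b}-1)s_i\big)$. By (18), replacing this expression by $\sin\theta_b$ costs

$$
\lesssim\sum_b|(\nabla e)_b|\sqrt{(\epsilon_i+\epsilon_{i'})W_b}\lesssim\nu R^{-1/20}.
$$

Here we used $2\sum_bW_b(\nabla e)_b^2=\nu^2$. By Lemma 3(c), replacing the sine by $\vartheta$ costs

$$
\lesssim\sum_b|(\nabla e)_b|(1+\alpha_b)\lesssim\nu R^{-7/20}\Gamma=\nu R^{-0.07}.
$$

*First equation, tail bonds.* The only other contribution on each side is $e(r)$ times the current through $(m,m+1)$. Up to sign, this current is $2\,\mathrm{Im}(X^\dagger\hat b_m)$ with $X=\phi_{m+1}(c_{m+1}-c_m)$. Equation (18) gives $\|X\Psi\|^2\lesssim R^{-1+7/20}$ and $U\|\hat b_m\Psi\|^2\lesssim R^{2/5}$. The contribution to (19) is therefore $O(R^{-1/8})$.

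*Second equation, interaction.* The interaction contributes

$$
\frac U2\sum_bq_b\{\vartheta'(\theta_b),x_{i'}-x_i\}
$$

to $i[\tilde H,Q]$. With $\vartheta'$ replaced by $1$, this equals $UP-U\sum_\pm e(r_\pm)x_{m_\pm}$. The last term contributes $\lesssim\|e\|_\infty R^{7/40}\lesssim R^{-0.035}$ to (19).

The function $\vartheta'-1$ vanishes for $|\theta|\le2$. By (12) and (15), its contribution is

$$
\lesssim\sum_b\frac{|q_b|}{\sqrt{W_b}}\sqrt{\pi_b(\beta_i+\beta_{i'})}\lesssim R^{-7/20}\Gamma.
$$

*Second equation, hopping.* Put $C_i=i[s_i,Q]$. A bulk bond contributes $w_b(C_iY_b+Y_b^\dagger C_i)$, plus the mirror term at $i'$. Expand $\vartheta$ in its Fourier series and $S$ to second order. This gives

$$
C_i=\frac{e(i)S'(z_i)}{\rho_i}+\tilde C_i,\qquad\|\tilde C_i\Psi\|\lesssim\frac{\bar q_i}{\rho_i}\Big(\sum_{b\ni i}\|\mathbf 1_b\Phi\|+\frac1{\rho_i}\Big),\qquad\bar q_i=\max_{b\ni i}|q_b|.
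$$

Equations (5) and (8), with Lemma 1 at the site $r$, give $\bar q_iW_i^{3/4}/u_i\lesssim1$. The terms containing $\tilde C_i$ thus contribute to (19) at most

$$
O\Big(\sum_b\sqrt{\pi_b/W_b}+\sum_iu_i^{-1}\Big)=O(R^{-0.21}).
$$

In the leading term, $S'(z_i)=\frac12+O(z_i)$. Hence $S'Y_b+Y_b^\dagger S'$ equals $1-\cos\theta_b$ plus terms whose matrix elements are bounded by the norms of $z_i$ and $z_{i'}$ on $\Psi$ and $\Psi'$. By (18) and (6), the contribution to (19) is

$$
\lesssim\sum_i|e(i)|\sqrt{\epsilon_i}+\|e\|_\infty\sum_i\epsilon_iW_i^{1/4}\lesssim R^{-1/20}+R^{-0.21+3/40}.
$$

Finally, $\|C_r\|\lesssim\|e\|_\infty/\rho_r$. So an edge bond contributes $\lesssim\|e\|_\infty(\sqrt{W_e}/u_r)R^{7/40}\lesssim R^{-0.21}$. This proves (19). ∎

### B. Convergence of the spectrum

Let $\Psi$ be a normalized eigenvector whose excitation energy $\Delta$ stays bounded. Then

$$
(\tilde H-E_0-\Delta+\nu_l)\hat A_l\Psi=([\tilde H,\hat A_l]+\nu_l\hat A_l)\Psi .
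$$

Proposition 2 and the spectral theorem have two consequences.

(i) For fixed $l$, the part of $\hat A_l\Psi$ outside any fixed energy window around $\Delta-\nu_l$ tends to zero. The same holds for $\hat A_l^\dagger\Psi$ and $\Delta+\nu_l$.

(ii) For $2\Delta+1\le\nu_l\le R^{0.29}$, we have $\|\hat A_l\Psi\|^2\lesssim R^{-1/15}(1+\nu_l/\Gamma)/\nu_l$. By Lemma 1, the sum over these modes tends to zero.

To transfer these facts to the oscillators $A_l$, define the contraction $\mathcal K=\prod_b\chi_0(\theta_b)\,\mathcal J$. Equation (18) gives $\sum_b\|\mathbf 1_b\Phi\|^2\lesssim\Gamma R^{-7/10}$. Therefore $\mathcal K\Psi-\mathcal J\Psi\to0$, and $\mathcal K$ asymptotically preserves inner products of such eigenvectors.

On the support of the cutoff, $Q_l=e_l\cdot\theta$. The difference $A_l\mathcal K\Psi-\mathcal K\hat A_l\Psi$ thus comes only from the gradient of the cutoff and from the terms $x_m$ in $P_l$. Consequently

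$$
\sum_{\nu_l\le R^{0.29}}\|A_l\mathcal K\Psi-\mathcal K\hat A_l\Psi\|^2\lesssim\Gamma R^{-7/10}+R^{-0.07}\ln R\to0,\tag{20}
$$

and likewise for the adjoints.

The remaining degrees of freedom are frozen by Proposition 1. The modes with $\nu_l>R^{0.29}$ contain $O(\Gamma/R^{0.29})=o(1)$ quanta in $\mathcal K\Psi$. The edges lie outside $\zeta\otimes\zeta$ with probability $O(\Gamma/R^{3/10})=o(1)$. We may therefore regard $\mathcal K\Psi$, up to $o(1)$, as a vector in the Fock space of (2). For some fixed $l_*$, it satisfies

$$
\sum_{l>l_*}\|A_l\mathcal K\Psi\|^2\to0.\tag{21}
$$

Now let $\Psi_j$ be orthonormal eigenvectors. Pass to a subsequence on which every $E_j-E_0$ has a limit $\Delta_j\in[0,\infty]$. We prove the following statement by induction on $n$, passing to further subsequences as needed:

> Only finitely many $\Delta_j$ lie below $n\omega_0$. For these $j$, the vectors $\mathcal K\Psi_j$ converge to orthonormal vectors $\Phi_j$ with $H_\infty\Phi_j=\Delta_j\Phi_j$.

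The case $n=0$ is empty. Suppose the statement holds for $n-1$, and let $\Delta_j<n\omega_0$. For fixed $l$, (i) and (20) give

$$
A_l\mathcal K\Psi_j=\sum_{j'}\lambda_{j'}\,\mathcal K\Psi_{j'}+o(1),\qquad\lambda_{j'}=\langle\Psi_{j'},\hat A_l\Psi_j\rangle .
$$

The sum runs over the indices with $\Delta_{j'}=\Delta_j-\lim\nu_l<(n-1)\omega_0$, so it is finite. Pairing with $\Phi_{j'}$, which contains finitely many quanta, shows that the coefficients are bounded. Along a subsequence, $A_l\mathcal K\Psi_j$ therefore converges to a vector of energy $\Delta_j-\lim\nu_l$, possibly zero.

The projector orthogonal to the vacuum is bounded by $\sum_lA_l^\dagger A_l$. Together with (21), this shows that the non-vacuum part of $\mathcal K\Psi_j$ converges to a vector of energy $\Delta_j$. For $j=0$ this part vanishes, so $\Phi_0$ is the vacuum. For $j>0$, orthogonality to $\Phi_0$ removes the vacuum part. Finally, $H_\infty$ has only finitely many states below $n\omega_0$. This completes the induction.

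The adjoint versions of (i) and (20) show that the span of the $\Phi_j$ is invariant under every $A_l^\dagger$. It contains the vacuum, so the $\Phi_j$ form a basis. The $\Delta_j$ are thus exactly the levels of (2). The limit does not depend on the subsequence, which proves Theorem 1 for $\tilde H$.

### C. Removal of the regularization

Put $Z=\sum_iz_i^2$. Let $F(Z)$ be a Lipschitz cutoff equal to $1$ for $Z\le\frac1{16}$ and to $0$ for $Z\ge\frac18$. The forms of $H$ and $\tilde H$ agree on vectors $F\Psi$.

Consider a state of either operator with energy at most $E_*+O(\Gamma)$. Proposition 1 and (14) give $\langle Z\rangle\lesssim R^{-9/20}$, so $(1-F^2)\Psi\to0$. For $\mathcal H=H$ or $\tilde H$, the IMS identity reads

$$
\langle F\Psi,(\mathcal H-E)F\Psi\rangle=\mathrm{Re}\langle F^2\Psi,(\mathcal H-E)\Psi\rangle+\tfrac12\big\langle[F,[\mathcal H,F]]\big\rangle .
$$

A hop changes $Z$ by $O(|z_n|/\rho_n+\rho_n^{-2})$ for each bulk site $n$ involved, and it changes $F$ only if $Z\lesssim1$. The last term is therefore

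$$
\lesssim\sum_i\epsilon_i+\rho_r^{-3/2}\big(1+\|\hat b_m\Psi\|\big)=o(1).
$$

Cutting off the eigenvectors of $\tilde H$ now gives $E_j(H)\le E_j(\tilde H)+o(1)$. Cutting off the ground state of $H$ gives the reverse inequality for $j=0$. In particular, each $E_j(H)-E_0(H)$ stays bounded, and the same argument gives the reverse inequality for every $j$. This proves Theorem 1. ∎

The min-max argument also identifies the eigenvectors of $H$ and $\tilde H$, up to $o(1)$, for nondegenerate limiting levels. The second excited state of $H$ thus becomes the one-phonon state of the mode $e_2$. By the proof of Lemma 1, this mode has the density pattern $i^2-R^2/3$, which is a dilation of the cloud.

## V. LATTICE EFFECTS ON THE MINIMUM

To prove Theorem 2, choose $R=r+\frac14$, where $r$ is a distant lattice site. Let $u_i$ solve (3) with $\mu=kR^2/2$. Keep $\lambda=\sum u_i$ fixed, summed over the whole chain, and let $N\to\infty$ with $U=\lambda/(N-1)$.

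We use Theorem 2.2 of Ref. [12], which also holds for an abstract one-body Hilbert space. It concerns a mean-field Hamiltonian with a relatively form-bounded interaction, a unique nondegenerate Hartree minimizer, a Hilbert-Schmidt pairing kernel, and complete condensation at bounded excitation energy. It states that each excitation energy converges to the corresponding Bogoliubov level.

These assumptions hold here. The on-site two-body operator is bounded, and the minimizer is unique and square summable. The operator $\sum_bT_b$ in (4) is the second quantization of a one-body operator with ground state $\phi$ and a positive gap. Together with the positivity of the last term in (4), this gives nondegeneracy and condensation.

Up to a constant, the Bogoliubov Hamiltonian is $\mathcal A(\theta)+\mathcal B(x)$ on the subspace $\sum x_i=0$, where

$$
\mathcal A(\theta)=\sum w_b(\nabla\theta)_b^2,\qquad\mathcal B(x)=\frac U2\sum x_i^2+\frac14\sum w_b\big(\nabla(x/\rho)\big)_b^2 .
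$$

These sums run over the whole chain. Apply the Cauchy-Schwarz inequality in normal coordinates. It shows that the lowest frequency $\nu$ of each parity obeys

$$
\nu^2\le\frac{4\,\mathcal A(\theta)\,\mathcal B(x)}{(\theta\cdot x)^2}
$$

for all real test vectors of that parity with $\sum x_i=0$.

For even parity, let $f(i)$ be $i^2$ minus its mean over $I$. Take $\theta=x=f$ in the bulk. Outside the bulk, continue $\theta$ as a constant and set $x=0$.

For our choice of $R$, we have $M/2=R+\frac14$ and $u_r\asymp R$. Equation (9) then holds on every bulk bond and reads

$$
W_b=\bar W_b-\frac{kR}4+O(R/d_b).
$$

Furthermore,

$$
\sum_if^2=\tfrac8{45}R^5+O(R^4),\qquad\sum_b(\nabla f)_b^2=\tfrac83R^3+O(R^2),\qquad2\sum_b\bar W_b(\nabla f)_b^2=3\omega_0^2\sum_if^2 .
$$

On a bulk bond, $|\nabla(f/u)|\lesssim R/d_b^2$. Together with (7), this shows that the second term of $\mathcal B$ is $O(UR^3)$. Therefore

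$$
\nu_{\rm even}^2\le3\omega_0^2\Big[1-\frac5{4R}+O\Big(\frac{\ln R}{R^2}\Big)\Big].\tag{22}
$$

The odd test vector $f(i)=i$ gives $\nu_{\rm odd}^2\le\omega_0^2[1+O(1/R)]$ in the same way.

Now fix $R$ large. The Bogoliubov Hamiltonian has two one-phonon states strictly below $\sqrt3\,\omega_0$. Hence $\lim_N\Omega<\sqrt3\,\omega_0$ along $U=\lambda/(N-1)$, which proves Theorem 2. ∎

The negative term in (22) arises because the inertia of the mode is carried by an integer number $M$ of sites, while its stiffness is set by the continuous radius $R$.

## VI. SUMMARY AND DISCUSSION

We have derived the low-lying spectrum of the trapped Bose-Hubbard chain for large $N$ at fixed trap strength. It is the hydrodynamic phonon spectrum throughout $1/N\ll U\le U_0$, and the edges of the cloud add no low-energy states. This establishes the broad valley anticipated in Ref. [3]. It also shows that any departure from $\sqrt3\,\omega_0$ on the strongly interacting side moves to infinite $U$ as $N$ grows.

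The minimum of $\Omega(U)$ behaves differently from the floor of the valley. By Theorem 2, it stays below $\sqrt3\,\omega_0$ by an amount independent of $N$. The dip that we exhibit occurs at $U\propto1/N$ and has relative depth at least of order $1/R$. We have not determined the exact minimum.

The limit considered here leads to large central occupancies, of order $N^{2/3}$ at fixed $U$. Our results do not cover a fixed filling of order one, where the hydrodynamic parameters are strongly renormalized. Nor do they address the failure of the Gutzwiller approximation reported in Ref. [3]. A natural next question is how fast $U$ may grow with $N$ before Mott shells at the edge produce additional low-lying states.
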